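\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ass}{\mathit{Ass}}
\newcommand{\Cycl}{\mathit{Cycl}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\s}{\mathbf s}
\newcommand{\barK}{\overline K}
\newcommand{\barW}{\overline W}
\newcommand{\intro}[1]{\par\medskip\noindent{\bf I.#1.}\ }
\newcommand{\plan}{\par\smallskip\noindent\hangindent=5mm\hangafter=1 }

\begin{document}

\begin{center}
{\Large\bf Gaps, brackets, and the cyclohedron}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
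\end{center}

\section*{Introduction.}

\intro1
The bracketings of a word index the faces of the {\em associahedron\/} $K_n$~\cite{St63}, and the bracketings of a word written around a circle index the faces of the {\em cyclohedron\/} $W_n$~\cite{BT,St97}. Taking one copy for each linear, respectively cyclic, order of the letters gives an operad $\barK$ and a right $\barK$-module $\barW$. The words themselves span the operad $\Ass$ and the right $\Ass$-module $\Cycl$, which governs traces on associative algebras.

\intro2
The main result of M.~Markl's paper~\cite{Ma} is the isomorphism
\[
\Omega\bigl((\s\Cycl)^*,(\s\Ass)^*\bigr)\;\cong\; CC_*(\barW)
\]
between a cobar construction and a cellular chain complex, together with its consequence that $\Cycl$ is {\em Koszul\/} \cite[Theorems~5.5 and~5.4]{Ma}. We prove both statements, in Theorems~\ref{iso} and~\ref{koszul}. We work over $\Z$, so the results hold over any commutative ring. The isomorphism respects the module structures and the actions of the symmetric groups, and it is determined by what it does in degree zero.

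\intro3
The proof in~\cite{Ma} has two substantial ingredients, both only indicated there. One is a comparison of the signs in the cobar differential with the incidence numbers of explicitly oriented cells. The other is a convex realization of $W_n$, which supplies the acyclicity. A second route to Koszulness \cite[Theorem~3.5, Proposition~6.5]{Ma} combines the Koszulness of $\Ass$, a spectral sequence, and a comparison of signs for the simplex.

We replace these ingredients by one cancellation rule. {\em Fix a gap between two letters, cut the innermost bracket around this gap at the gap, and insert or erase one of the pieces.\/} This rule computes the homology of any complex whose differential inserts brackets, {\em whatever its signs are\/} (Lemma~\ref{key}). The Koszulness of $\Cycl$ and of $\Ass$ follows at once, with no polytope and no criterion for Koszulness. The isomorphism then comes from freeness. No orientation is prescribed, and signs are examined only for two line segments.

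\intro4
{\em Related work.\/}
Later proofs of Koszulness for structures built on graphs, by B.~Ward~\cite{Wa}, by M.~Batanin, M.~Markl and J.~Obradovi\'c~\cite{BMO}, and by V.~Dotsenko, A.~Keilthy and D.~Lyskov \cite[Proposition~5.13]{DKL}, also relate cobar complexes to polytopes. The closest predecessor of our Section~\ref{s3} is the lemma of~\cite{BMO} which orients the faces of a polytope so as to fit a given differential. We use the same idea in the form of the standard lifting argument for free objects. In this form only top cells have to be treated, and the compatibility with compositions and permutations is automatic. D.~Lyskov~\cite{Ly} proved, within the Koszul theory of contractads, that a graphical generalization of $\Cycl$ is Koszul. M.~Rost~\cite{Ro} proved the acyclicity of the associahedral complex algebraically, by an explicit homotopy.

Our brackets are the intervals of~\cite[Section~1]{Ma}, or the tubes of M.~Carr and S.~Devadoss~\cite{CD}. The induction in Lemma~\ref{key} follows the link-and-deletion pattern of~\cite{PB}, which was applied to nested set complexes in~\cite{CFL}. Cancelling basis elements in pairs is familiar from discrete Morse theory~\cite{Fo}. We use no theorem from any of these papers.

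\section*{Plan of the paper:}

\plan{\em Section~\ref{s1}: Brackets as sets of gaps.\/}
We introduce bracket complexes and compute their homology.

\plan{\em Section~\ref{s2}: Cobar construction as a sum of bracket complexes.\/}
We recall the definitions and prove that $\Cycl$ is Koszul.

\plan{\em Section~\ref{s3}: Cells as composites of generators.\/}
We construct the isomorphism with the cellular chains.

\plan{\em Appendix: Cyclohedron as a sum of simplices.\/}
For completeness, we verify that the polytopes named in the theorem exist.

\section{Brackets as sets of gaps.}\label{s1}

By a {\em word\/} we mean either a linearly ordered finite set of at least two letters, written $12\cdots n$, or a cyclically ordered nonempty finite set, written $[12\cdots n]$. Let $G=G(w)$ be the set of {\em gaps\/} between consecutive letters of a word $w$. There are $n-1$ gaps in the linear case and $n$ in the cyclic case. Two distinct gaps are {\em adjacent\/} if they border the same letter, so $G$ is a path or a cycle.

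A pair of parentheses is determined by the gaps it encloses. We therefore define a {\em bracket\/} to be a nonempty connected proper subset of $G$. In the cyclic case this includes the $n$ ways to enclose all the letters, each of which leaves out one gap. Two brackets are {\em separated\/} if they are disjoint and no gap of one is adjacent to a gap of the other. They are {\em compatible\/} if they are separated or one contains the other. A {\em bracketing\/} is a set $b$ of pairwise compatible brackets, and its {\em degree\/} is
\[
|b|:=\#G-1-\#b .
\]
Let $\B(w)$ be the set of bracketings, ordered by reverse inclusion. For $w=12\cdots n$ and $w=[12\cdots n]$ these are the posets $\B(n)$ and $\B C(n)$ of~\cite{Ma}.

Replacing a letter $a$ of a word $u$ by a linear word $v$ gives a word $w=u\circ_a v$ with $G(w)=G(u)\sqcup G(v)$. Each bracket of $w$ equals $G(v)$ for exactly one such decomposition, up to the name of $a$. If $u$ and $v$ are bracketed, we keep their parentheses and put a new pair around $v$. This {\em substitution\/} is an isomorphism of posets
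\begin{equation}\label{subst}
\circ_a:\B(u)\times\B(v)\longrightarrow\{b\in\B(w);\ G(v)\in b\},
\end{equation}
under which degrees add.

\begin{definition}
A bracket complex on $w$ is a chain complex of free abelian groups with graded basis $\B(w)$ and with differential of the form
\[
\partial b=\sum_B\pm\,(b\cup\{B\}),
\]
where $B$ runs over the brackets that are not in $b$ and are compatible with all members of $b$. The signs are subject only to $\partial^2=0$.
\end{definition}

\begin{lemma}\label{key}
Every bracket complex $X$ has $H_0(X)\cong\Z$ and $H_i(X)=0$ for $i\neq0$.
\end{lemma}

\noindent{\bf Proof.}
We use induction on $\#G$. If there is only one gap, then $X=\Z$. Otherwise fix a gap $g$. The bracketings that contain the bracket $\{g\}$ span a subcomplex $X_1$. By~(\ref{subst}), it is a bracket complex on the word obtained by merging the two letters next to $g$. So it suffices to show that $X_1\hookrightarrow X$ is a homology isomorphism.

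The members of $b\cup\{G\}$ that contain $g$ form a chain. Let $A(b)$ be the smallest of them. Inserting a bracket can only shrink $A(b)$, so the bracketings with $\#A(b)\leq p$ span subcomplexes
\[
X_1\subset X_2\subset\cdots\subset X_{\#G}=X .
\]
For $p\geq2$, the complex $X_p/X_{p-1}$ is the direct sum of complexes $Y_A$, $\#A=p$, where $Y_A$ is spanned by the bracketings with $A(b)=A$. We show that each $Y_A$ has zero homology.

Choose a connected component $C$ of $A\setminus\{g\}$. If $A(b)=A$, then the bracket $C$ is compatible with every $B\in b$. This is clear if $B$ contains $A$ or is separated from $A$. Otherwise $B\subsetneq A$, so $g\notin B$ by the minimality of $A$. Then $B$ lies in a component of $A\setminus\{g\}$, hence it is contained in $C$ or separated from $C$.

As $g\notin C$, inserting or erasing $C$ does not change $A(b)$. Write $Y_A=Y'\oplus Y''$, where $Y'$ is spanned by the bracketings without $C$ and $Y''$ by those with $C$. The component $Y'\to Y''$ of $\partial$ is $b\mapsto\pm(b\cup\{C\})$, so it is bijective. By its surjectivity, every cycle of $Y_A$ is homologous to a cycle lying in $Y'$. By its injectivity, such a cycle is zero.\qed

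\begin{example}
Take $w=[123]$, whose thirteen bracketings are the faces of a hexagon, and let $g$ lie between $1$ and $2$. Ten bracketings cancel:
\[
\begin{array}{|c|c|l|}
\hline
A&C&\mbox{pairs}\\ \hline\hline
G&(231)&123\to(231),\quad 1(23)\to((23)1),\quad 2(31)\to(2(31))\\
(123)&(23)&(123)\to(1(23))\\
(312)&(31)&(312)\to((31)2)\\ \hline
\end{array}
\]
What remains is the edge $(12)3$ with its endpoints $((12)3)$ and $(3(12))$.
\end{example}

\section{Cobar construction as a sum of bracket complexes.}\label{s2}

We recall the definitions of~\cite{GK} and~\cite[Section~5]{Ma}. Inputs of operations are labeled by letters, and permutations act by renaming them. Denote by $S$ the transposition of $1$ and $2$.

The operad $\Ass$ has as a basis the unit and the linear words. The module $\Cycl$ has as a basis the cyclic words. In both, the compositions are given by $u\circ_a v$. Cyclic words are linear words modulo $xy=yx$, so $\Cycl$ is {\em quadratic\/}: it is generated by $[1]$, subject to $[1]\circ_1 12=[1]\circ_1 21$.

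The {\em suspension\/} $\s$ tensors the part of arity $n$ with $\mathrm{Hom}(V^{\otimes n},V)$, where $V$ is $\Z$ placed in degree $-1$. Thus it puts this part in degree $n-1$, and it changes compositions and renamings of words only by signs. As in~\cite{Ma}, dualization preserves degrees, and $\downarrow$ lowers them by one. The {\em cobar constructions\/} are the free operad and the free right module
\[
\A:=\Omega((\s\Ass)^*)=\mathcal F(\downarrow\!(\s\Ass)^*),\qquad
\M:=\Omega((\s\Cycl)^*,(\s\Ass)^*)=(\s\Cycl)^*\circ\A ,
\]
where the generators of $\A$ are taken in arities $\geq2$. So there is one generator $\xi_w$ for each word $w$, linear or cyclic, and in both cases its degree is $\#G(w)-1$. Renamings permute the generators up to sign. The differential is the derivation given on generators by the transpose of the compositions,
\begin{equation}\label{diff}
\partial\xi_w=\sum_{w=u\circ_a v}\pm\,\xi_u\circ_a\xi_v ,
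\end{equation}
with one term for each bracket of $w$.

\begin{lemma}\label{basis}
The complex $\M(n)$ is a direct sum of bracket complexes, one on each cyclic word in $1,\ldots,n$. The same holds for $\A(n)$, $n\geq2$, and linear words.
\end{lemma}

\noindent{\bf Proof.}
By freeness, a basis is given, up to signs, by the rooted trees with labeled leaves whose vertices carry generators. Composing the words along such a tree gives a word $w$, and the vertices other than the root give the brackets of some $b\in\B(w)$. This is a bijection with the pairs $(w,b)$, since the tree is recovered as the inclusion diagram of $b\cup\{G\}$. By~(\ref{diff}) and the Leibniz rule, $\partial$ splits one vertex in all possible ways, that is, it inserts one compatible bracket $B\notin b$. Each such $B$ occurs exactly once, at the vertex given by the smallest member of $b\cup\{G\}$ containing $B$.\qed

\medskip
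We need the signs of~(\ref{diff}) only in degree one. Let $m\in\s\Ass(2)$ and $t\in\s\Cycl(1)$ be the suspensions of $12$ and $[1]$. As $V$ is odd, the Koszul sign rule gives $m\circ_2m=-m\circ_1m$ and $t\circ_1(mS)=-t\circ_1m$. Transposing, and writing $\mu:=\xi_{12}$ and $\tau:=\xi_{[1]}$, we get
\begin{equation}\label{low}
\partial\xi_{123}=\pm(\mu\circ_1\mu-\mu\circ_2\mu),\qquad
\partial\xi_{[12]}=\pm(\tau\circ_1\mu-\tau\circ_1(\mu S)).
\end{equation}

The {\em Koszul duals\/} $\Ass^!$ and $\Cycl^!$ are generated by $\mu$ and $\tau$, respectively. Their relations are the annihilators of the quadratic relations of $\Ass$ and $\Cycl$. The annihilator of the kernel of a composition map is the image of its transpose, so these are the relations~(\ref{low}) and their renamings. In particular, $\Ass^!\cong\Ass$ and $\Cycl^!\cong\Cycl$. {\em Koszulness\/} means that the maps $\A\to\Ass^!$ and $\M\to\Cycl^!$, which fix $\mu$ and $\tau$ and kill the generators of positive degree, are homology isomorphisms.

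\begin{theorem}\label{koszul}
Both the operad $\Ass$ and its module $\Cycl$ are Koszul.
\end{theorem}

\noindent{\bf Proof.}
In degree zero, $\A$ and $\M$ are freely generated by $\mu$, $\mu S$ and $\tau$. A tree of degree one contains exactly one generator of degree one, so the boundaries in degree zero are exactly the consequences of the relations~(\ref{low}). The two maps are therefore isomorphisms on $H_0$. All other homology vanishes by Lemmas~\ref{basis} and~\ref{key}.\qed

\medskip
All the complexes and their homology groups are free over $\Z$, so the theorem remains true after tensoring with any commutative ring.

\section{Cells as composites of generators.}\label{s3}

Let $P(w)$ be a convex polytope whose poset of nonempty faces is $\B(w)$; the face $b$ has dimension $|b|$. For linear $w$ this is the definition of the associahedron used in~\cite{Ma}, and for cyclic $w$ that of the cyclohedron. A model is given in the Appendix. The spaces $\barK_n$ and $\barW_n$ are the disjoint unions of the $P(w)$ over the linear, respectively cyclic, words in $1,\ldots,n$, and $\barK_1$ is a point.

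Barycentric subdivision identifies $P(w)$ with the geometric realization of the poset $\B(w)$, and realization preserves finite products. So renaming and substitution of bracketings make $\barK$ a cellular operad and $\barW$ a cellular right $\barK$-module. By~(\ref{subst}), the map
\[
\circ_a:P(u)\times P(v)\longrightarrow P(u\circ_av)
\]
takes the product of the faces $b$ and $c$ homeomorphically onto the face $b\circ_ac$. On cellular chains, therefore, compositions and renamings agree up to sign with those of bracketings, and there is no sign for vertices. Nothing else about the structure maps will be used, so the theorem below applies equally to those of~\cite[Theorem~2.12]{Ma}.

The incidence numbers of a polytope are $\pm1$. Hence, with arbitrary orientations of the faces, $CC_*(P(w))$ is a bracket complex on $w$.

\begin{theorem}\label{iso}
There is a unique pair consisting of a map $\varphi:\A\to CC_*(\barK)$ of differential graded operads and a compatible map $\varphi:\M\to CC_*(\barW)$ of differential graded right modules which send $\mu$ and $\tau$ to the points $P(12)$ and $P([1])$. Both maps are isomorphisms.
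\end{theorem}

\noindent{\bf Proof.}
Let $e_w$ be the top cell of $P(w)$, with either orientation. By induction on $N=\#G(w)$ we define $\varphi(\xi_w)$, equivariantly, so that
\begin{equation}\label{lift}
\varphi(\xi_w)=\pm e_w\quad\mbox{and}\quad\partial\varphi(\xi_w)=\varphi(\partial\xi_w).
\end{equation}
For $N=1$ the values are prescribed. Let $N\geq2$. By freeness and the induction hypothesis, $\varphi$ is defined, and commutes with $\partial$, on all composites of generators with fewer than $N$ gaps. By~(\ref{diff}), the chain
\[
z:=\varphi(\partial\xi_w)=\sum_{w=u\circ_av}\pm\,e_u\circ_ae_v\ \in\ CC_{N-2}(P(w))
\]
is therefore defined and is a cycle. Every facet of $P(w)$ occurs in it with coefficient $\pm1$.

The cycle $z$ is a boundary. For $N>2$ this follows from Lemma~\ref{key}. For $N=2$, formula~(\ref{low}) shows that $z$ is the difference of the two endpoints of the segment $P(w)$. Since $e_w$ is the only cell of dimension $N-1$, we have $z=k\,\partial e_w$ with $k\in\Z$. The coefficient of any facet shows that $k=\pm1$. We put $\varphi(\xi_w):=k\,e_w$, which gives~(\ref{lift}).

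The differential is injective on the top-dimensional chains of a disjoint union of polytopes of dimension $N-1>0$. So our choice of $\varphi(\xi_w)$ was the only possible one. It is equivariant for the same reason: for a permutation $\sigma$, the chains $\varphi(\xi_w\sigma)$ and $\varphi(\xi_w)\sigma$ both have boundary $z\sigma$. This completes the induction.

Finally, the basis element $(w,b)$ of Lemma~\ref{basis} is a composite of generators, and the same composite of top cells is, up to sign, the face $b$ of $P(w)$. Thus $\varphi$ maps a basis bijectively to a basis.\qed

\begin{remark}
A further statement, that the module associated to a cyclic unital quadratic operad $\mathcal P$ is Koszul exactly when $\mathcal P$ is, appears without proof as~\cite[Theorem~5.6]{Ma}. We do not claim it, because it needs an additional hypothesis. The free operad $\mathcal P$ on one commutative binary operation is Koszul and, with $s$ the identity, satisfies~\cite[Definition~4.7]{Ma}. Its associated module $M(n)=U\mathcal P(n-1)$ is one-dimensional for $n=1,2,3$. But a quadratic $\mathcal P$-module which is one-dimensional in arities $1$ and $2$ has no relations, so it is three-dimensional in arity $3$. Thus $M$ is not even quadratic. This has no bearing on $\Cycl$.
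\end{remark}

\section*{Appendix: Cyclohedron as a sum of simplices.}

The existence of $P(w)$ is needed only to state Theorem~\ref{iso}, and it plays no part in Theorem~\ref{koszul}. The following model is due to A.~Postnikov~\cite{Po} and to E.M.~Feichtner and B.~Sturmfels~\cite{FS}. For a nonempty $A\subset G$, let $\Delta_A\subset\R^G$ be the convex hull of the basis vectors indexed by $A$.

\medskip\noindent{\bf Proposition A.1.}
{\it Let $P=\sum_A\Delta_A$ be the Minkowski sum over all nonempty connected $A\subset G(w)$. The poset of nonempty faces of $P$ is $\B(w)$, and the face $b$ has dimension $|b|$.}

\medskip\noindent{\bf Proof.}
For a bracketing $b$ and a nonempty connected set $A$, put
\[
A_b:=A\setminus\bigcup\{B\in b;\ A\not\subset B\},\qquad F_b:=\sum_A\Delta_{A_b}.
\]
The maximal brackets being removed are pairwise separated, and none of them contains the connected set $A$. So they do not cover it, and $A_b\neq\emptyset$.

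Let $h:G\to\R$ be a constant plus a linear combination, with positive coefficients, of the indicator functions of all $B\in b$. Its minimum on $A$ is attained exactly on $A_b$. Hence $F_b$ is the face of $P$ on which the linear form $h$ is minimal. Every function $h$ is of this kind for some $b$: take the connected components of the sets $\{h>r\}$, $r\geq\min h$. So the $F_b$ are all the nonempty faces.

Clearly $b\supset c$ implies $F_b\subset F_c$. Conversely, suppose that $F_b\subset F_c$. A sum of points minimizes a linear form on $P$ only if each summand minimizes it on its own simplex, so $A_b\subset A_c$ for all $A$. Given $C\in c$, let $A$ be the smallest member of $b\cup\{G\}$ containing $C$. The same members of $b$ contain $C$ and $A$, whence $\emptyset\neq C_b\subset A_b\subset A_c$. Thus $A_c$ meets $C$, which forces $A\subset C$. So $C=A\in b$, and $b\supset c$.

The summand $\Delta_G$ shows that $\dim P=\#G-1$. The faces containing $F_b$ correspond to the subsets of $b$, so $F_b$ has codimension $\#b$.\qed

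\begin{thebibliography}{99}

\bibitem{BMO} M.~Batanin, M.~Markl and J.~Obradovi\'c. Minimal models for graph-related (hyper)operads. arXiv:2002.06640.

\bibitem{BT} R.~Bott and C.~Taubes. On the self-linking of knots. {\em J. Math. Phys.}, 35:5247--5287, 1994.

\bibitem{CD} M.~Carr and S.L.~Devadoss. Coxeter complexes and graph-associahedra. {\em Topology Appl.}, 153:2155--2168, 2006.

\bibitem{CFL} B.~Coron, L.~Ferroni and S.~Li. Structural properties of nested set complexes. arXiv:2601.05188.

\bibitem{DKL} V.~Dotsenko, A.~Keilthy and D.~Lyskov. Reconnectads. arXiv:2211.15754.

\bibitem{FS} E.M.~Feichtner and B.~Sturmfels. Matroid polytopes, nested sets and Bergman fans. {\em Port. Math.}, 62:437--468, 2005.

\bibitem{Fo} R.~Forman. Morse theory for cell complexes. {\em Adv. Math.}, 134:90--145, 1998.

\bibitem{GK} V.~Ginzburg and M.M.~Kapranov. Koszul duality for operads. {\em Duke Math. J.}, 76:203--272, 1994.

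\bibitem{Ly} D.~Lyskov. Operadic structure on Hamiltonian paths and cycles. arXiv:2406.06931.

\bibitem{Ma} M.~Markl. Simplex, associahedron, and cyclohedron. arXiv:alg-geom/9707009, 1997. Statement numbers refer to this version.

\bibitem{Po} A.~Postnikov. Permutohedra, associahedra, and beyond. {\em Int. Math. Res. Not.}, 2009(6):1026--1106.

\bibitem{PB} J.S.~Provan and L.J.~Billera. Decompositions of simplicial complexes related to diameters of convex polyhedra. {\em Math. Oper. Res.}, 5:576--594, 1980.

\bibitem{Ro} M.~Rost. The associahedral chain complex and the cubical associahedron. Notes, Universit\"at Bielefeld, 2025.

\bibitem{St63} J.D.~Stasheff. Homotopy associativity of H-spaces I, II. {\em Trans. Amer. Math. Soc.}, 108:275--312, 1963.

\bibitem{St97} J.D.~Stasheff. From operads to `physically' inspired theories. {\em Contemp. Math.}, 202:53--81, 1997.

\bibitem{Wa} B.C.~Ward. Massey products for graph homology. arXiv:1903.12055.

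\end{thebibliography}

\end{document}
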